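# A short proof of Domitrz's theorem on the local invariants of singular symplectic forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Domitrz proved that a germ of a closed 2-form with a structurally smooth Martinet hypersurface is determined by that hypersurface, the pullback of the form to it, a 2-plane at the base point and, over the reals, an orientation. We give a self-contained proof consisting of one linear change of coordinates and one Moser homotopy. It uses no normal form, and it covers all ranks and the smooth, real-analytic and holomorphic categories at once.

## 1. The theorem

We work in one of three categories: smooth or real-analytic over $\mathbb K=\mathbb R$, or holomorphic over $\mathbb K=\mathbb C$. All objects are germs at $0\in\mathbb K^{2n}$, $n\ge1$, in the chosen category. We write $\omega(p)$ for the value of a form on the whole tangent space at $p$, and $\omega|_{TS}$ for its pullback to a submanifold $S$. The kernel of an alternating form $A$ is $\{v: i_vA=0\}$.

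Let $\omega$ be a closed 2-form and $\Omega$ a volume form, and write $\omega^n=f\Omega$. The *Martinet hypersurface* of $\omega$ is $S=\{f=0\}$. It is *structurally smooth* if $f(0)=0$ and $df(0)\neq0$. In that case, if $\mathbb K=\mathbb R$, the equation $df\wedge\nu=\omega^n/f$ along $S$ defines a volume form $\nu$ on $S$. Replacing $f$ by $gf$, with $g(0)\ne0$, divides $\nu$ by $g^2$. So the orientation given by $\nu$ depends only on $\omega$. It is called the *canonical orientation* of $S$.

**Theorem** (Domitrz [2, Theorems 2.2 and 2.3]). *Let $\omega_0,\omega_1$ be closed 2-forms with the same structurally smooth Martinet hypersurface $S$. Assume that*

- (a) $\omega_0|_{TS}=\omega_1|_{TS}$;
- (b) $\ker\omega_0^{n-1}(0)=\ker\omega_1^{n-1}(0)$;
- (c) *if $\mathbb K=\mathbb R$, the two forms define the same canonical orientation of $S$.*

*Then there is a diffeomorphism germ $\Psi$ of $(\mathbb K^{2n},0)$ with $\Psi^*\omega_1=\omega_0$.*

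These data are natural under diffeomorphisms, so they form a complete set of invariants.

### Previous work

Put $\sigma=\omega|_{TS}$. The case where $\sigma(0)$ has maximal rank $2n-2$ is settled by Martinet's normal form [5]. For this reason the holomorphic statement in [2] is restricted to rank at most $2n-4$. We impose no rank condition. The theorem was motivated by the results of Jakubczyk and Zhitomirskii on singular contact structures [4].

The only proof of the general theorem that I know is the one in [2, Section 3]. It quotes Martinet's theorem for maximal rank and treats the remaining case in three stages.

1. A relative Darboux theorem is proved for forms that agree at *every* point of $S$ ([2, Proposition 3.1]; see also [3]). This takes a Poincaré lemma with a primitive vanishing to second order on $S$, and a first Moser homotopy.
2. That theorem is used to bring each form to a normal form $\sigma+d(x\alpha)$, where $S=\{x=0\}$ and $\alpha$ is a 1-form on $S$ ([2, Theorem 3.4(a)]).
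3. The hypotheses are translated into conditions on $\alpha\wedge\sigma^{n-2}$ and $\alpha\wedge d\alpha\wedge\sigma^{n-2}$. After a rescaling of $x$, the two normal forms are joined by a second Moser homotopy ([2, Theorem 3.4(b)]).

Each stage needs its own expansion of a top exterior power.

### What is new

The contribution of this note is the proof. We show directly that the relative Darboux theorem holds as soon as the two forms have the same pullback to $S$ and agree at *one* point (Lemma 2). The reason is that the square of their difference is then $x$ times a form vanishing at that point. Agreement at one point can be arranged by linear algebra (Lemma 1).

This removes the normal form, the second-order Poincaré lemma, one of the two Moser arguments, all computations with $\alpha$ and $\sigma$, and the appeal to Martinet's theorem. The proof uses only linear algebra, calculus of differential forms and the existence of flows. Section 3 shows that the intermediate results of the earlier proof become short consequences. The other results of [2], in its Sections 4–6, are not discussed here.

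Some ingredients are borrowed. The homotopy method is Moser's [6]. Matching two forms linearly before applying it is familiar from the Darboux and Darboux–Givental theorems [1]. We solve the degenerate homotopy equation as in [2], by multiplying by $\omega_t^{n-1}$ and cancelling the equation of $S$. Affine formulas like (3) below also occur in [2], where they are computed separately in stages 1 and 3 and for singular hypersurfaces.

## 2. Proof of the theorem

Choose coordinates $(x,y)=(x,y_1,\dots,y_{2n-1})$ with $S=\{x=0\}$, and take $\Omega=dx\wedge dy_1\wedge\dots\wedge dy_{2n-1}$. We identify $T_0\mathbb K^{2n}$ with $\mathbb K^{2n}$ and $T_0S$ with the hyperplane $S$. Structural smoothness and (c) say exactly that, for $j=0,1$,

$$
\omega_j^n=x\,u_j\,\Omega,\qquad u_j(0)\ne0,\qquad\text{and }\ u_0(0)u_1(0)>0\ \text{ if }\mathbb K=\mathbb R. \tag{1}
$$

**Lemma 1.** *Under the hypotheses of the Theorem there is a linear automorphism $L$ of $\mathbb K^{2n}$, equal to the identity on $S$, with $(L^*\omega_1)(0)=\omega_0(0)$.*

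*Proof.* Put $A_j=\omega_j(0)$. By (1), $A_j^n=0$. Differentiating (1) in $x$ at $0$ gives

$$
nA_j^{n-1}\wedge(\partial_x\omega_j)(0)=u_j(0)\Omega\ne0 .
$$

So $A_j$ has rank $2n-2$, and $A_j^{n-1}$ is the pullback of a volume form on $\mathbb K^{2n}/\ker A_j$. Hence $\ker A_j=\ker A_j^{n-1}$, and by (b) the forms $A_0$ and $A_1$ have the same kernel $N$.

The maps $v\mapsto i_vA_j$ therefore have the same image, the annihilator of $N$. Choose $w$ with

$$
i_wA_1=i_{\partial_x}A_0 ,
$$

and let $L$ be the linear map that is the identity on $S$ and sends $\partial_x$ to $w$. Then $L^*A_1=A_0$: this holds on pairs of vectors of $S$ by (a), and on pairs $(\partial_x,v)$ with $v\in S$ by the choice of $w$.

If $N\subset S$, then $\ker L\subset\ker A_0\subset S$, so $\ker L=0$. Otherwise we can add an element of $N$ to $w$ to ensure $w\notin S$, and again $L$ is invertible. ∎

**Lemma 2.** *Let $\omega_0,\omega_1$ be closed 2-forms satisfying (1), (a) and $\omega_0(0)=\omega_1(0)$. Then $\Phi^*\omega_1=\omega_0$ for a diffeomorphism germ $\Phi$ that fixes every point $p\in S$ with $\omega_0(p)=\omega_1(p)$, in particular the origin.*

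*Proof.* Put $\delta=\omega_1-\omega_0$ and $\omega_t=\omega_0+t\delta$ for $t\in\mathbb K$.

*Step 1: a primitive.* Write $\delta=dx\wedge a+b$, where $a$ and $b$ contain no $dx$. Since $d\delta=0$, we have $\partial_xb=d_ya$, and (a) gives $b(0,y)=0$. Hence

$$
\delta=d\Big(\int_0^x a(r,y)\,dr\Big)=d(x\beta),\qquad\text{where }\ \beta=\int_0^1a(rx,y)\,dr .
$$

At points of $S$ we have $\beta=a$. So $\beta$ vanishes at each point of $S$ where $\delta$ vanishes. In particular $\beta(0)=0$.

*Step 2: the top power of $\omega_t$.* Squaring $\delta=dx\wedge\beta+x\,d\beta$ gives

$$
\delta^2=x\,\eta,\qquad \eta=(2\,dx\wedge\beta+x\,d\beta)\wedge d\beta,\qquad \eta(0)=0. \tag{2}
$$

By the binomial formula,

$$
\omega_t^n=(1-t)\,\omega_0^n+t\,\omega_1^n+\sum_{k=2}^n\binom nk(t^k-t)\,\delta^k\wedge\omega_0^{n-k}.
$$

Every term of the sum is a multiple of $\delta^2$. So (1) and (2) give

$$
\omega_t^n=x\,u_t\,\Omega,\qquad u_t(0)=(1-t)\,u_0(0)+t\,u_1(0), \tag{3}
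$$

where the function $u_t$ depends polynomially on $t$.

There is a smooth path $\tau:[0,1]\to\mathbb K$ from $0$ to $1$ along which $u_t(0)\ne0$. Over $\mathbb R$ take $\tau(s)=s$, since $u_0(0)$ and $u_1(0)$ have the same sign. Over $\mathbb C$ the affine function $t\mapsto u_t(0)$ has at most one zero, which is neither $0$ nor $1$, and we go around it. By compactness there is a neighbourhood of $0$ on which $u_t$ has no zeros for any $t$ on the path.

*Step 3: the flow.* For such $t$, define a vector field $X_t$ on this neighbourhood by

$$
u_t\,i_{X_t}\Omega=-n\,\beta\wedge\omega_t^{n-1}.
$$

Multiplying by $x$ and using (3), we get $(i_{X_t}\omega_t+x\beta)\wedge\omega_t^{n-1}=0$. Off $S$ the form $\omega_t$ is nondegenerate, so multiplication by $\omega_t^{n-1}$ is injective on 1-forms. Thus

$$
i_{X_t}\omega_t=-x\beta
$$

off $S$, and by continuity also on $S$.

Let $\phi_s$ be the flow of the time-dependent field $\tau'(s)X_{\tau(s)}$, with $\phi_0=\mathrm{id}$. This field vanishes wherever $\beta$ does, in particular at $0$. So the flow exists near $0$ for all $s\in[0,1]$ and fixes the zeros of $\beta$. Each $\phi_s$ is smooth, real-analytic or holomorphic, according to the category, by the standard theorem on dependence on initial conditions. By Cartan's formula,

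$$
\frac{d}{ds}\,\phi_s^*\omega_{\tau(s)}=\tau'(s)\,\phi_s^*\big(\delta-d(x\beta)\big)=0 .
$$

Take $\Phi=\phi_1$. ∎

*Proof of the Theorem.* Take $L$ from Lemma 1 and put $c=\det L$. Since $L$ is the identity on $S$, we have $(L^*\omega_1)|_{TS}=\omega_1|_{TS}$ and $x\circ L=cx$. Hence

$$
(L^*\omega_1)^n=x\,c^2\,(u_1\circ L)\,\Omega .
$$

Here $c^2\neq0$, and $c^2>0$ in the real case. So Lemma 2 applies to $\omega_0$ and $L^*\omega_1$, and gives $\Phi$ with $\Phi^*L^*\omega_1=\omega_0$. Take $\Psi=L\circ\Phi$. ∎

## 3. Complements

Nothing in this section is needed for the proof above.

### Why the straight segment is not enough

On $\mathbb K^4$ let $\omega_\pm=d\big(x(dy_3\pm y_1dy_2)\big)$. Then $\omega_\pm^2=\pm2x\,\Omega$ and $\omega_\pm|_{TS}=0$.

The pair $\omega_+,-\omega_+$ satisfies all hypotheses of the Theorem, but its midpoint is $0$. This is why Lemma 1 comes first. Over $\mathbb C$, the pair $\omega_+,\omega_-$ satisfies the hypotheses of Lemma 2, but its midpoint $dx\wedge dy_3$ is degenerate everywhere. This is why the path $\tau$ may have to leave the real axis.

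### The ingredients of the earlier proof

The relative Darboux theorem [2, Proposition 3.1] is the case of Lemma 2 in which the forms agree at all points of $S$. The two normal forms follow as well. Let $\omega$ be closed with $\omega^n=xu\Omega$ and $u(0)\neq0$, and put $\sigma=\omega|_{TS}$. We regard forms on $S$ as forms on $\mathbb K^{2n}$ through the projection $(x,y)\mapsto y$.

**Domitrz's normal form** [2, Theorem 3.4(a)]. *If $\sigma(0)$ has rank at most $2n-4$, then $\omega$ is equivalent, by a diffeomorphism fixing $S$ pointwise, to $\omega'=\sigma+d(x\alpha)$, where $\alpha=(i_{\partial_x}\omega)|_{TS}$. Moreover $\alpha\wedge\sigma^{n-1}=0$ and $(\alpha\wedge d\alpha\wedge\sigma^{n-2})(0)\ne0$.*

*Proof.* The two forms agree at all points of $S$, so $\omega'=\omega+x\rho$ for some 2-form $\rho$. Thus $\omega'^n=xu'\Omega$, with

$$
u'(0)\Omega=u(0)\Omega+n\,\rho(0)\wedge\omega(0)^{n-1}.
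$$

From $d(x\rho)=0$ we get $dx\wedge\rho(0)=0$, so $\rho(0)$ is divisible by $dx$. Also $dx\wedge\omega(0)^{n-1}=dx\wedge\sigma(0)^{n-1}=0$. Hence $u'(0)=u(0)$, and Lemma 2 applies. The conditions on $\alpha$ are read off from the terms of order $0$ and $1$ in $x$ of

$$
\omega'^n=n\,dx\wedge\alpha\wedge(\sigma+x\,d\alpha)^{n-1}.\qquad ∎
$$

**Martinet's normal form** [5]. *If $\sigma(0)$ has rank $2n-2$, then $\omega$ is equivalent to $x\,dx\wedge dy_1+\sum_{k=1}^{n-1}dy_{2k}\wedge dy_{2k+1}$.*

*Proof.* By Darboux's theorem for closed 2-forms of constant rank, we can choose $y$ so that $\sigma=\sum_{k=1}^{n-1}dy_{2k}\wedge dy_{2k+1}$. The plane $N=\ker\omega(0)$ satisfies $0\neq N\cap S\subset\ker\sigma(0)=\mathbb K\,\partial_{y_1}$. So after a linear change fixing $S$ pointwise, $N$ is spanned by $\partial_x$ and $\partial_{y_1}$. For a suitable sign, the Theorem now applies to $\omega$ and $\pm x\,dx\wedge dy_1+\sigma$. The sign is absorbed into $y_1$. ∎
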